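\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Cross-Sections by Symmetry and Averaging:\\
A Short Proof for the Sphere Packings in Dimensions 38 to 43}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Dorofeev, Sun and Wang obtained record sphere packings in dimensions $38$
  to $43$ from cross-sections of extremal even unimodular lattices of rank
  $48$. Their proof rests on computer searches and on certificates in two such
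  lattices. We give a proof that can be checked by hand. Two commuting
  symmetries of order three and one average over the minimal vectors produce
  the sections for dimensions $38$ to $42$. A second average, together with a
  parity argument, produces the section for dimension $43$. All six lie in
  $P_{48p}$, and the last lies in every extremal even unimodular lattice of
  rank $48$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The \emph{center density} of a packing of balls of radius $\rho$ in $\R^n$ is
$\rho^n$ times the number of centers per unit volume. We write $\delta_n$ for
its supremum over all packings and $\delta^{\mathrm{lat}}_n$ for its supremum
over lattice packings. The \emph{norm} of a vector is its squared length, and
an \emph{extremal lattice} will always be an even unimodular lattice of rank
$48$ and minimum norm $6$.

Extremal lattices are the main source of dense packings just below dimension
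$48$. Conway and Sloane took cross-sections of one of them, $P_{48p}$, in
\cite{conway1982laminated}, and later combined several translates of a section
in their antipode construction~\cite{conway1996antipode}. Chen et
al.~\cite{chen2025antipode} showed that the latter can do better when it starts
from a less dense section. Dorofeev, Sun and Wang~\cite{dorofeev2026} then
found sections that set records in the six dimensions from $38$ to $43$.

Their proof, the only one we know of, is computational. It starts from a fixed
lattice computed by Nebe~\cite{nebe2013automorphisms} and enlarges a summand of
it twice by sweeping $52{,}416{,}000$ minimal vectors. The section for
dimension $43$ is found by simulated annealing in $P_{48m}$ and $P_{48n}$. The
results are certified by integer coordinates against two $48\times48$ Gram
matrices. This paper replaces each of those steps by a short argument
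(Table~\ref{tab:sections}).

\begin{table}[ht]
  \centering
  \begin{tabular}{clrccll}
    \toprule
    dim & section $K$ & $\det K$ & $s$ & $\beta$
      & existence in \cite{dorofeev2026} & this paper \\
    \midrule
    $38$ & $K_{10}$ & $3^7\cdot5^2$ & $1$ & $0$
      & sweep, certificate & Theorem~\ref{th:chain} \\
    $39$ & $K_9$ & $2\cdot3^7\cdot5$ & $1$ & $0$
      & sweep, certificate & Lemma~\ref{lem:extend} \\
    $40$ & $K_8\cong\sqrt3E_8$ & $3^8$ & $1$ & $0$
      & \cite{nebe2013automorphisms}, certificate & Proposition~\ref{prop:seed} \\
    $41$ & $K_7\cong\sqrt3E_7$ & $2\cdot3^7$ & $1$ & $0$
      & inside $K_8$ & inside $K_8$ \\
    $42$ & $K_6\cong\sqrt3E_6$ & $3^7$ & $1$ & $0$
      & inside $K_8$ & inside $K_8$ \\
    $43$ & $K_5$ & $2^{10}\cdot3$ & $6$ & $7/24$
      & annealing, certificate & Proposition~\ref{prop:frame} \\
    \bottomrule
  \end{tabular}
  \caption{The six sections and their parameters in~\eqref{eq:master}. The
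    parameters are those of Dorofeev, Sun and Wang.}
  \label{tab:sections}
\end{table}

\paragraph{The mechanism.}
Take a saturated sublattice $K$ of rank $k$ in an extremal lattice, and $s$
points whose differences lie in the dual $K^*$ and have norm at most $\beta<6$.
The antipode construction turns them into a packing in dimension $48-k$ of
center density
\begin{equation}
  \label{eq:master}
  \delta=\frac{s}{\sqrt{\det K}}\left(\frac{6-\beta}{4}\right)^{(48-k)/2}.
\end{equation}
The whole difficulty is to show that the sections of Table~\ref{tab:sections}
exist, and we do so in four steps. First, we build $P_{48p}$ together with an
automorphism $\omega$ satisfying $1+\omega+\omega^2=0$. A coordinate permutation
commuting with $\omega$ then yields an $\omega$-stable copy of $\sqrt3E_8$.
Second, the mean of one polynomial over the minimal vectors shows that some
vector $v$ extends this copy to $K_9$. Third, $K_{10}$ is simply
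$K_9+\Z\omega v$. Fourth, $K_5$ is assembled greedily, because a nonnegative
quantity that is at least $4$ for every bad choice has mean less than $4$.

Besides standard facts on root lattices and Paley matrices, we quote three
classical theorems: Venkov's on spherical designs, Witt's on even unimodular
lattices of rank $16$, and Pless's on the minimum weight of her code of length
$48$. Pless's theorem was obtained partly by computer. It is the input on which
the extremality of $P_{48p}$ rests, in \cite{dorofeev2026} as well as here, and
we use no other machine computation.

The symmetries we use are known
\cite{conway1999sphere,nebe2013automorphisms,dorofeev2026}; see
Remark~\ref{rem:credit}. Averaging over minimal vectors is Venkov's method
\cite{venkov1984}. Its closest recent use is by Yang et al.~\cite{yang2026},
who derive kissing numbers from design moments for an embedded $\sqrt3E_8$ and
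for sections of rank three. Here the moments serve to prove that sections
exist. We do not treat the kissing numbers or the optimality statements of
\cite{dorofeev2026}, which are separate from the following main theorem.

\begin{theorem}[Dorofeev, Sun and Wang {\cite[Theorem~1]{dorofeev2026}}]
  \label{th:main}
  We have
  \[
    \begin{array}{lll}
      \delta^{\mathrm{lat}}_{38}\ge\dfrac{3^{31/2}}{2^{19}\cdot5}, &
      \delta^{\mathrm{lat}}_{39}\ge\dfrac{3^{16}}{2^{20}\cdot5^{1/2}}, &
      \delta^{\mathrm{lat}}_{40}\ge\dfrac{3^{16}}{2^{20}}, \\[3ex]
      \delta^{\mathrm{lat}}_{41}\ge\dfrac{3^{17}}{2^{21}}, &
      \delta^{\mathrm{lat}}_{42}\ge\dfrac{3^{35/2}}{2^{21}}, &
      \delta_{43}\ge\dfrac{137^{43/2}}{2^{223/2}\cdot3^{21}}.
    \end{array}
  \]
  The first five values are the center densities of lattice packings, namely
  bare cross-section packings of $P_{48p}$. The sixth is that of a packing made
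  of six translates of a lattice.
\end{theorem}

\section{Preliminaries}
\label{sec:prelim}

Nothing in this section is new. Throughout it, $\Lambda$ is any extremal
lattice.

\subsection{Cross-sections}

For a sublattice $K\subset\Lambda$ let $U$ be its span, $V=U^\perp$, and
$\pi_U,\pi_V$ the orthogonal projections. We call $K$ \emph{saturated}, or a
\emph{cross-section}, if $K=\Lambda\cap U$. Let $R(K)$ be the squared covering
radius of $K$ in $U$. If $K'\subseteq\Lambda$ is a sublattice with
$K'\cap U=K$, then
\begin{equation}
  \label{eq:layers}
  \det K'=\det K\cdot\det\pi_V(K'),
  \qquad
  R(K')\le R(K)+R(\pi_V(K')).
\end{equation}
For the equality, extend a basis of $K$ to one of $K'$. For the inequality,
first shorten the $V$-component of a point by subtracting a vector of $K'$, and
then its $U$-component by subtracting a vector of $K$.

We need three standard values \cite[Ch.~4]{conway1999sphere}. A lattice of rank
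one and minimum $m$ has $R=m/4$. A hexagonal lattice of minimum $m$, whose
determinant is $3m^2/4$, has $R=m/3$. Finally $R(\sqrt3E_8)=3$.

\begin{lemma}
  \label{lem:cover}
  Every $v\in\Lambda\setminus K$ has $|\pi_Vv|^2\ge6-R(K)$. In particular, $K$
  is saturated if $R(K)<6$.
\end{lemma}

\begin{proof}
  If $x\in K$ is closest to $\pi_Uv$, then
  $6\le|v-x|^2\le R(K)+|\pi_Vv|^2$.
\end{proof}

\begin{lemma}
  \label{lem:dual}
  If $K$ is saturated, then $\pi_U(\Lambda)=K^*$, and $L=\Lambda\cap V$ spans
  $V$ and has $\det L=\det K$.
\end{lemma}

\begin{proof}
  As $K$ is a direct summand of the group $\Lambda$, restriction
  $\operatorname{Hom}(\Lambda,\Z)\to\operatorname{Hom}(K,\Z)$ is onto. Since
  $\Lambda=\Lambda^*$, this map is $\pi_U\colon\Lambda\to K^*$, and its kernel
  is $L$. So $L$ spans $V$, and \eqref{eq:layers} for $L\subset\Lambda$ gives
  $1=\det L\cdot\det K^*$.
\end{proof}

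\subsection{The antipode construction}

\begin{theorem}[Conway and Sloane \cite{conway1996antipode}]
  \label{th:antipode}
  Let $K$ be saturated of rank $k$, and let $S\subset U$ consist of $s$ points
  whose differences lie in $K^*$ and have norm at most $\beta<6$. Then some $s$
  translates of $L$ are the centers of a packing of $V$ with center
  density~\eqref{eq:master}.
\end{theorem}

\begin{proof}
  Translate $S$ into $K^*$. By Lemma~\ref{lem:dual}, the $w\in\Lambda$ with
  $\pi_Uw\in S$ form $s$ cosets of $L$. Two distinct such vectors satisfy
  $|\pi_V(w-w')|^2\ge6-\beta$. Their projections to $V$ therefore form $s$
  disjoint translates of $L$ and carry balls of radius
  $\frac12\sqrt{6-\beta}$. Now use $\det L=\det K$.
\end{proof}

With $s=1$ and $\beta=0$ one gets a lattice packing, called in
\cite{dorofeev2026} the \emph{bare cross-section packing}.

\subsection{Averages over the minimal vectors}

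Write $\E$ for the mean over the vectors $v\in\Lambda$ of norm $6$.

\begin{theorem}[Venkov \cite{venkov1984}]
  \label{th:venkov}
  If $h$ is a polynomial on $\R^{48}$ of degree at most $11$, then $\E\,h(v)$
  equals the mean of $h$ over the sphere $|v|^2=6$.
\end{theorem}

On that sphere, $|\pi_Uv|^2/6$ has the beta distribution with parameters $k/2$
and $(48-k)/2$, where $k=\dim U$. Hence
\begin{equation}
  \label{eq:moments}
  \E\,|\pi_Uv|^{2j}=6^j\prod_{i=0}^{j-1}\frac{k+2i}{48+2i}
  \qquad(1\le j\le5).
\end{equation}

\section{A chain of cross-sections}
\label{sec:chain}

\subsection{The ambient: a lattice over the Eisenstein integers}

Choose a nonzero vector on each of the $24$ lines through the origin of
$\F_{23}^2$, and call these $r_1,\dots,r_{24}$. With $\chi$ the Legendre symbol
modulo $23$, put $W_{ij}=\chi(\det(r_i,r_j))$. The choice $(0,-1)$ and $(1,c)$,
$c\in\F_{23}$, gives Paley's conference matrix~\cite{paley1933}, and any other
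choice conjugates it by a signed permutation. So $W$ has zero diagonal and
entries $\pm1$ elsewhere, and
\[
  W^{\mathsf T}=-W,\qquad W^2=-23I.
\]
The following statement about the symmetry code is also independent of the
choice.

\begin{theorem}[Pless \cite{pless1972symmetry}]
  \label{th:pless}
  The ternary code $\{(x,Wx):x\in\F_3^{24}\}$ has minimum weight $15$.
\end{theorem}

Give $\R^{24}\times\R^{24}$ the inner product
$\ip{p}{p'}=\frac13\,p\cdot p'$, where the dot is the usual product, and let
\[
  A=\{(x,Wx+3z):x,z\in\Z^{24}\}.
\]
Two vectors of $A$ have inner product
\begin{equation}
  \label{eq:product}
  \ip{p}{p'}=8\,x\cdot x'+Wx\cdot z'+z\cdot Wx'+3\,z\cdot z',
\end{equation}
so $A$ is integral. It has index $3^{24}$ in $\Z^{48}$, so $\det A=1$. Let $X$
be the sublattice of vectors of even norm, or equivalently of even coordinate
sum. It omits $(0,3e_1)$, so it has index $2$ and determinant $4$. It contains
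the vector
\begin{equation}
  \label{eq:a}
  a_0=(e_1,We_1),\qquad |a_0|^2=8.
\end{equation}
A vector of $X$ outside $3\Z^{48}$ has norm at least $15/3$ by
Theorem~\ref{th:pless}, and a vector inside $3\Z^{48}$ has norm divisible by
$3$. Since norms in $X$ are even, $X$ has minimum $6$, attained by
$(3e_1,3e_1)$.

Now define
\[
  \theta=\frac13\begin{bmatrix}W&2I\\-2I&-W\end{bmatrix},
  \qquad \omega=\frac{\theta-1}{2},
  \qquad \Lambda_0=X+\omega X.
\]
We have $\theta^{\mathsf T}=-\theta$ and $\theta^2=(-23-4)/9=-3$. Thus $\omega$
is an isometry with $1+\omega+\omega^2=0$, and in particular it preserves
$\Lambda_0$.

\begin{proposition}
  \label{prop:ambient}
  $\Lambda_0$ is an extremal lattice.
\end{proposition}

\begin{proof}
  First, $\theta$ maps $A$ into $A$, because
  \[
    \theta(x,Wx+3z)=(Wx+2z,\;7x-Wz)
    \quad\text{and}\quad
    7x-Wz=W(Wx+2z)+3(10x-Wz).
  \]
  Let $p=(x,y)\in X$, so that $\sum x_i\equiv\sum y_i\pmod2$. Then
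  $q=2\omega p$ lies in $A$, and modulo $2$ it is congruent to
  \[
    3q=\bigl((W-3I)x+2y,\;-2x-(W+3I)y\bigr).
  \]
  All entries of $W\pm3I$ are odd, so all $48$ coordinates of $q$ have the
  parity of $\sum x_i$. Hence $q\cdot p'$ is even for every $p'\in X$. The
  integer $\ip{q}{p'}$ is then even too, which says that
  $\ip{\omega p}{p'}\in\Z$. Since $X$ and $\omega X$ are even, it follows that
  $\Lambda_0$ is an even lattice between $X$ and $X^*$.

  For $p=a_0$ the coordinates of $q$ are odd, so $\omega a_0\notin X$. From
  $[\Lambda_0:X]^2\det\Lambda_0=4$ we get $[\Lambda_0:X]=2$ and
  $\det\Lambda_0=1$.

  Finally, let $v\in\Lambda_0$ be nonzero. The three vectors $v$, $\omega v$,
  $\omega^2v$ sum to zero, so they cannot all lie in the nontrivial coset of
  $X$. One of them lies in $X$, and therefore $|v|^2\ge6$.
\end{proof}

\begin{remark}
  \label{rem:p48p}
  This lattice is $P_{48p}$, which by its usual construction
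  \cite{leech1971sphere,conway1999sphere} is an extremal lattice containing
  $X$. Indeed, there are three lattices strictly between $X$ and $X^*$. One is
  $\Lambda_0$, one is the odd lattice $A$, and the third contains
  $\omega a_0-(0,3e_1)=\frac12((W-I)e_1,(I-W)e_1)$, of norm $4$.
\end{remark}

\subsection{The seed: a stable copy of $\sqrt3E_8$}

The map $(c,d)\mapsto(-d,c-d)$ of $\F_{23}^2$ has determinant $1$ and order
$3$. It fixes no line, because $T^2+T+1$ has no root modulo $23$. We may
therefore choose the $r_i$ to form eight of its orbits. It then permutes the
$24$ coordinates in eight $3$-cycles, and this permutation commutes with $W$.
Let $\sigma$ act by this permutation on both factors of
$\R^{24}\times\R^{24}$. It preserves $X$ and commutes with $\omega$, so it is
an automorphism of $\Lambda_0$.

\begin{proposition}
  \label{prop:seed}
  $\Lambda_0$ has a saturated sublattice $K_8\cong\sqrt3E_8$ with
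  $\omega K_8=K_8$.
\end{proposition}

\begin{proof}
  The vectors of $\Lambda_0$ fixed by $\sigma$ form a saturated,
  $\omega$-stable sublattice $F$ of rank $16$. The projection onto its span is
  $\frac13(1+\sigma+\sigma^2)$, so $3F^*\subseteq F$ by Lemma~\ref{lem:dual}.

  If $p,p'\in A$ are fixed by $\sigma$, then all vectors on the right
  of~\eqref{eq:product} are integral and constant on the $3$-cycles, so each
  dot product there is divisible by $3$. Since $2F\subset A$ and $F$ is
  integral, all inner products in $F$ are divisible by $3$; that is,
  $F\subseteq3F^*$.

  Thus $F=3F^*$, and $F/\sqrt3$ is even unimodular of rank $16$. By Witt's
  theorem~\cite{witt1941}, such a lattice is $E_8\perp E_8$ or $D_{16}^+$. An
  automorphism of $D_{16}^+$ preserves the root system $D_{16}$, so it is a
  signed permutation of $16$ coordinates. If it has order $3$, it preserves
  some coordinate axis because $3\nmid16$, and fixes that axis pointwise
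  because its order is odd. But $\omega$ has order $3$ and fixes no nonzero
  vector. Hence $F\cong\sqrt3(E_8\perp E_8)$.

  The two summands are spanned by the two components of the rescaled root
  system, so $\omega$ permutes them. Having odd order, it preserves each. Take
  $K_8$ to be either summand.
\end{proof}

\begin{remark}
  \label{rem:credit}
  That $P_{48p}$ has a fixed-point-free automorphism of order three commuting
  with $\mathrm{SL}_2(23)$ is known from its automorphism group. Conway and
  Sloane~\cite{conway1999sphere} credit a description of that group to
  Thompson, and Nebe~\cite{nebe2013automorphisms} determined it and identified
  the fixed lattices of its elements of order three. Using such a fixed lattice
  as a seed, with $\sigma$ taken from the action on the projective line, is the
  idea of \cite{dorofeev2026}. For conference matrices acting on lattices as
  quadratic irrationalities, see Chapman~\cite{chapman2000}. The proofs above
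  use none of these results.
\end{remark}

\subsection{Extension by averaging}

\begin{lemma}
  \label{lem:extend}
  Let $K_8\cong\sqrt3E_8$ be a sublattice of an extremal lattice, with span $U$
  and $V=U^\perp$. Then some minimal vector $v$ has $|\pi_Vv|^2=10/3$.
\end{lemma}

\begin{proof}
  For a minimal vector $v$ put $t=\frac32|\pi_Uv|^2$. Since
  $\pi_Uv\in K_8^*\cong E_8/\sqrt3$, we have $t\in\{0,1,\dots,9\}$.
  By~\eqref{eq:moments} with $k=8$,
  \[
    (\E t,\ \E t^2,\ \E t^3,\ \E t^4,\ \E t^5)
    =\tfrac1{130}\,(195,\ 351,\ 729,\ 1701,\ 4374).
  \]
  So the polynomial
  \[
    t(t-1)(t-2)(t-3)(9-t)=-t^5+15t^4-65t^3+105t^2-54t
  \]
  has mean $(-4374+25515-47385+36855-10530)/130=81/130\ne0$. Some $v$ therefore
  has $4\le t\le8$. For this $v$ we have $|\pi_Vv|^2=6-2t/3>0$, so
  Lemma~\ref{lem:cover} gives $6-2t/3\ge3$. Hence $t=4$.
\end{proof}

\subsection{The chain}

\begin{theorem}
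  \label{th:chain}
  $\Lambda_0$ has saturated sublattices
  $K_6\subset K_7\subset K_8\subset K_9\subset K_{10}$, of ranks $6$ to $10$,
  with the determinants listed in Table~\ref{tab:sections}.
\end{theorem}

\begin{proof}
  Take $K_8$ from Proposition~\ref{prop:seed}; its determinant is $3^8$. The
  Dynkin subdiagrams $E_6\subset E_7$ of $E_8$ give sublattices $K_6\subset K_7$
  of determinants $3\cdot3^6$ and $2\cdot3^7$. They are spanned by parts of a
  basis of $K_8$, so they are saturated.

  Take $v$ from Lemma~\ref{lem:extend}, put $y=\pi_Vv$, and let
  \[
    K_9=K_8+\Z v,\qquad K_{10}=K_8+\Z v+\Z\omega v.
  \]
  The isometry $\omega$ preserves $U$, so $\pi_V(\omega v)=\omega y$. The
  vectors $y,\omega y,\omega^2y$ have norm $10/3$ and sum zero, so
  $\pi_V(K_{10})=\Z y+\Z\omega y$ is hexagonal of minimum $10/3$.
  By~\eqref{eq:layers},
  \[
    \det K_9=3^8\cdot\tfrac{10}3=2\cdot3^7\cdot5,
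    \qquad
    \det K_{10}=3^8\cdot\tfrac34\bigl(\tfrac{10}3\bigr)^2=3^7\cdot5^2.
  \]
  Also $R(K_9)\le3+\frac56$ and $R(K_{10})\le3+\frac{10}9$, so both are
  saturated by Lemma~\ref{lem:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} in dimensions $38$ to $42$]
  The bare packing given by $K_k$ has center density
  $(3/2)^{(48-k)/2}/\sqrt{\det K_k}$. For $k=10,9,8,7,6$ these are the five
  stated values.
\end{proof}

\section{Dimension 43: a section in every extremal lattice}
\label{sec:d43}

Let $\Lambda$ again be any extremal lattice. For $a\in\Lambda$ of norm $8$ put
\[
  M(a)=\{v\in\Lambda:|v|^2=6,\ \ip va=4\}.
\]
For $v\in M(a)$, the component of $v$ orthogonal to $a$ is $v-a/2$, of norm
$4$. The next lemma is the familiar passage from a spherical design to a
derived design \cite{delsarte1977}; compare also the anchor graph of Yang et
al.~\cite{yang2026}.

\begin{lemma}
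  \label{lem:derived}
  The set $M(a)$ is nonempty, and for every $z\perp a$ the mean of $\ip vz^2$
  over $v\in M(a)$ is $\frac4{47}|z|^2$.
\end{lemma}

\begin{proof}
  For a minimal vector $v$ put $t=\ip va\in\Z$. From $|v\pm a|^2\ge6$ we get
  $|t|\le4$. Thus
  \[
    g(t)=t^2(t^2-1)(t^2-4)(t^2-9)=t^8-14t^6+49t^4-36t^2
  \]
  equals $g(4)>0$ when $\pm v\in M(a)$, and vanishes otherwise.
  By~\eqref{eq:moments} with $U=\R a$, where $t^2=8|\pi_Uv|^2$,
  \[
    (\E t^2,\ \E t^4,\ \E t^6,\ \E t^8)
    =\tfrac1{325}\,(325,\ 936,\ 4320,\ 26880).
  \]
  Hence $\E g(t)=(26880-60480+45864-11700)/325=564/325$, and $M(a)$ is nonempty.

  The mean of $\ip vz^2$ over $M(a)$ is $\E[g(t)\ip vz^2]/\E g(t)$. The
  polynomial in the numerator has degree $10$ in $v$. By
  Theorem~\ref{th:venkov}, this quadratic form in $z$ is therefore invariant
  under all orthogonal maps fixing $a$, so on $a^\perp$ it is $c|z|^2$ for some
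  $c$. Summing over an orthonormal basis of $a^\perp$ gives $47c=4$.
\end{proof}

Call $a_1,a_2,a_3\in\Lambda$ a \emph{triangle} if they have norm $8$ and sum
zero; then $\ip{a_i}{a_j}=-4$ for $i\ne j$. By~\eqref{eq:a}, the vectors
$a_0,\omega a_0,\omega^2a_0$ form a triangle in $\Lambda_0$.

\begin{proposition}
  \label{prop:frame}
  For every triangle $a_1,a_2,a_3$ there are $v_i\in M(a_i)$ such that the
  vectors $b_i=2v_i-a_i$, of norm $16$, are orthogonal to one another and to
  the plane of the triangle.
\end{proposition}

\begin{proof}
  Suppose that $v_1,\dots,v_m$ have been chosen with these properties, where
  $0\le m\le2$. Let $a=a_{m+1}$, and let $a',a''$ be the other two vectors of
  the triangle. The vector $z=\frac12(a'-a'')$ has norm $6$, and
  $z,b_1,\dots,b_m$ are all orthogonal to $a$. For $v\in M(a)$ put
  \[
    n_0=\ip vz,\qquad n_j=\ip v{b_j}\quad(1\le j\le m).
  \]
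  Since $\ip v{a'}+\ip v{a''}=-4$, we have $n_0=\ip v{a'}+2=-\ip v{a''}-2$.
  Each $b_j$ is congruent to $a'$ or $a''$ modulo $2\Lambda$. So
  $n_0,\dots,n_m$ are integers of the same parity. Whether they are all odd or
  all even,
  \[
    Q(v)=(4-m)\,n_0^2+n_1^2+\dots+n_m^2
  \]
  is at least $4$ unless they all vanish. But by Lemma~\ref{lem:derived} the
  mean of $Q$ over $M(a)$ is
  \[
    \frac4{47}\bigl(6(4-m)+16m\bigr)\le4\cdot\frac{44}{47}<4.
  \]
  So they all vanish for some $v$. Then $2v-a$ is orthogonal to $a$, $z$ and
  $b_1,\dots,b_m$, and we take $v_{m+1}=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} in dimension $43$]
  Apply Proposition~\ref{prop:frame} to a triangle, for instance the one in
  $\Lambda_0$. Let $K_5$ be the lattice generated by $a_1$, $a_2$ and the three
  vectors $v_i=\frac12(a_i+b_i)$. It meets the plane of the triangle in the
  hexagonal lattice $\Z a_1+\Z a_2$ of minimum $8$. Its projection orthogonal
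  to that plane has the orthogonal basis $b_1/2,b_2/2,b_3/2$ of vectors of norm
  $4$. By~\eqref{eq:layers},
  \[
    \det K_5=48\cdot4^3=3072,\qquad R(K_5)\le\tfrac83+3<6,
  \]
  so $K_5$ is saturated by Lemma~\ref{lem:cover}.

  Let $S$ consist of the six points
  \[
    u_i^{\pm}=\frac{a_i}{12}\pm\frac{b_i}{16}\qquad(i=1,2,3).
  \]
  Their inner products with any $a_j$ are $\frac23$ or $-\frac13$, and with any
  $v_j$ they are $\frac56$ or $-\frac16$. Hence their differences lie in
  $K_5^*$. The difference $u_i^+-u_i^-$ has norm $\frac14$, and two points with
  distinct indices are at squared distance
  $\frac{24}{144}+2\cdot\frac{16}{256}=\frac7{24}$. Theorem~\ref{th:antipode}
  with $s=6$ and $\beta=\frac7{24}$ gives six translates of a $43$-dimensional
  lattice, with center density
  \[
    \frac6{\sqrt{3072}}\left(\frac{137}{96}\right)^{43/2}
    =\frac{137^{43/2}}{2^{223/2}\cdot3^{21}}.\qedhere
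  \]
\end{proof}

This completes the proof of Theorem~\ref{th:main}. The six minimal vectors
$\frac12(a_i\pm b_i)$ generate $K_5$ and sum to zero. Their inner products are
$-2$ within a pair and $-1$ otherwise, so $K_5$ is the lattice that
\cite{dorofeev2026} found in $P_{48m}$ and $P_{48n}$. It is in fact present in
every ambient.

\begin{corollary}
  \label{cor:every}
  Every extremal lattice has a cross-section isometric to $K_5$, and so yields
  a $43$-dimensional packing of the density above.
\end{corollary}

\begin{proof}
  Only a triangle is needed. All extremal lattices have the same theta series
  \cite[Ch.~7]{conway1999sphere}, so there is a vector $a$ of norm $8$. For
  $v\in M(a)$, Lemma~\ref{lem:derived} with $z=v-a/2$ shows that the integer
  $\ip{v'}v-2$ has mean square $16/47$ over $v'\in M(a)$. Thus more than half
  of $M(a)$ has inner product $2$ with any given $v\in M(a)$. We can therefore
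  choose $v,v',v''\in M(a)$, one after another, with pairwise inner products
  $2$. Then $v-v'$, $v'-v''$, $v''-v$ form a triangle.
\end{proof}

\section{Open problems}

Two steps above use symmetry, which a general extremal lattice need not have.
The first is the seed. Does every extremal lattice contain $\sqrt3E_8$? The
case of $P_{48m}$ was left open in \cite{dorofeev2026}. The second is the
passage to rank $10$. By Lemma~\ref{lem:extend}, every copy of $\sqrt3E_8$ lies
in a rank-$9$ section of determinant $21870$. We do not know whether it always
lies in a rank-$10$ section of determinant $54675$.

\section*{AI Disclosure}

This paper was written by an AI system. No computer algebra or numerical
computation was used, and the arithmetic on which the proof depends is displayed
in the text.

\end{document}
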